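\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Random Periodic Solutions on a Cylinder\\ without a Fixed Return Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao and Zheng proved that a random invariant set of a $C^1$ cocycle on a cylinder consists of finitely many periodic curves, provided that all orbits make one turn in the same deterministic time, the set is made of Lipschitz graphs, and the fibres are uniformly contracted. We remove the return time, and with it any skew product structure. If the curves tangent to an invariant cone field have negative normal Lyapunov exponents, then finitely many of them cover all the others, and each is asymptotic to a finite family of random periodic curves. When the return time is fixed and the noise is ergodic, we show that the Lipschitz hypothesis can be dropped exactly when the noise is not resonant with that time, and that the curves are $C^1$.
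\end{abstract}

\section{Introduction}

A stable oscillation of a deterministic system is described by a limit cycle. Under noise, no fixed closed curve can be expected to stay invariant, and one looks for a closed curve that moves with the noise. Let $\gamma$ be a cocycle over a metric dynamical system $(\Omega,\mathcal F,P,(\theta_t)_{t\in\R})$.

\begin{defi}\label{rps}
A \emph{random periodic solution} with period $t^*$, a positive random variable, is a measurable map $(\om,t)\mapsto\psi^\om(t)$ such that for all $t,t_0\in\R$
\begin{equation}\label{eq:rps}
\gamma^\om(t)\psi^\om(t_0)=\psi^{\theta_t\om}(t+t_0),\qquad
\psi^\om\big(t+t^*(\theta_{-t}\om)\big)=\psi^\om(t).
\end{equation}
\end{defi}

For constant $t^*$ this notion is due to Zhao and Zheng \cite{ZZ}. Periods depending on the noise are considered by Engel and Kuehn \cite{EK} and by Sun and Zheng \cite{SZ}.

The main theorem of \cite{ZZ} concerns a $C^1$ cocycle on $S^1\times\R^d$, with coordinates $(s,y)$, and an invariant random compact set $X^\om$ which projects onto $S^1$ and has diameter less than $b^*$ in the $y$-direction. It has three hypotheses.
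\begin{itemize}
\item[(i)] Every orbit makes exactly one turn in a fixed time $t_1$.
\item[(ii)] Each point of $X^\om$ is the centre of a Lipschitz graph in $X^\om$, of fixed width and with a fixed Lipschitz constant.
\item[(iii)] Within a fixed distance $\eps_1$ of $X^\om$ in the $y$-direction, a fixed iterate of the time-$t_1$ map has $y$-derivative of norm at most $\lambda<1$ and bounded $s$-derivative.
\end{itemize}
The conclusion is that $X^\om$ is a finite union of closed curves, each giving a random periodic solution.

Later work weakened (ii) and (iii). J\"ager and Keller \cite{JK}, extending Sturman and Stark \cite{SS}, obtained continuous finite-valued graphs from negative Lyapunov exponents. Their theorem treats skew products over a random minimal base, under an equicontinuity assumption. Uda \cite{U} applied this approach to periodic curves when the angle rotates rigidly, and left open whether the curves are Lipschitz. In all these theorems the map under study moves the angle independently of $y$. This excludes even an oscillator whose frequency depends on its amplitude. Without such a structure, random invariant circles have been obtained for small perturbations of normally hyperbolic ones \cite{LLB}, and as global attractors of strongly coupled oscillators \cite{CSZ,CLW}.

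Our main result, Theorem \ref{main}, needs neither (i) nor a skew product. We assume an invariant field of cones transverse to the fibres, with at least one complete curve tangent to it, and negative normal Lyapunov exponents. Apart from logarithmic integrability, nothing else is required: no smallness, domination, minimality or ergodicity. We prove that closed tangent curves exist, that only finitely many are simple, and that finitely many tangent curves cover all the others. Two new phenomena can occur without (i): closed curves may touch, and they may be joined by spirals. If tangent curves do not meet, then the averaged form of (i), that all orbits have the same mean angular velocity, is enough to exclude spirals.

The theorem can be viewed as a random form of Borg's criterion for periodic orbits \cite{B}, with a cone field in place of the direction of the flow. Invariant cone fields are used to study cycles in \cite{FS}, and in a random setting in \cite{CLW}. The main difficulty here is that there is no return map, and nearby orbits may drift apart in phase. We therefore measure the distance from a point to a whole curve. This distance contracts, and the cocycle commutes with the deck translation of the cylinder. Thus a curve that almost closes after $j$ turns has images that close more and more accurately after the same number of turns. We combine this with the pullback, as in \cite{ZZ}, and with counting at recurrent times, in the manner of Le Jan \cite{LJ}.

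Theorem \ref{fixed} settles the case where (i) holds. There no cone field is needed, and negative exponents replace (iii). For ergodic noise, (ii) can be omitted if and only if $\theta_{t_1}$ is ergodic, as it is for white noise. The curves are $C^1$, which answers Uda's question under our integrability condition. Under (i)--(iii) their winding numbers add up to at most $(1+b^*/\eps_1)^d$; an estimate of this kind was asked for in \cite{ZZ}.

In Section 2 we give the definitions, and examples showing that the qualifications in our conclusions are necessary. One of them shows that even the theorem of \cite{ZZ} requires a finite extension of the noise if the solutions are to be measurable. In Section 3 we prove the main theorem, and in Section 4 we treat a fixed return time.

\section{Random periodic curves on cylinders and four examples}

Let $S^1=\R/\Z$ and $M=S^1\times\R^d$. Throughout, $\gamma$ is a $C^1$ perfect cocycle on $M$ (see \cite{A}). Thus $\gamma^\om(t)z$ is jointly measurable and continuous in $(t,z)$, each $\gamma^\om(t)$ is a $C^1$ diffeomorphism, $\gamma^\om(0)$ is the identity, and $\gamma^\om(t+u)=\gamma^{\theta_u\om}(t)\gamma^\om(u)$ for all $t,u,\om$. We use the same symbol for the lift to $\R^{1+d}$ that starts at the identity, and write
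\[
\gamma^\om(t)z=\big(h^\om_t(z),g^\om_t(z)\big)\in\R\times\R^d .
\]
The lift commutes with $(s,y)\mapsto(s+1,y)$. Subsets of $M$ are identified with their lifts. A non-empty random compact set $X$ is \emph{invariant} if $\gamma^\om(t)X^\om=X^{\theta_t\om}$ for all $t$ and $\om$.

The \emph{trace} of a continuous function $\varphi:\R\to\R^d$ is $L(\varphi)=\{(s\bmod 1,\varphi(s)):s\in\R\}$. We call $\varphi$ \emph{closed} if it has a period in $\N$. The least such period $\tau$ is its \emph{winding number}. A closed $\varphi$ is \emph{simple} if $s\mapsto(s\bmod1,\varphi(s))$ is injective on $[0,\tau)$.

\begin{defi}
A \emph{random periodic curve} is an invariant random compact set that is almost surely the trace of a simple closed function $\varphi^\om$, measurable in $\om$. A \emph{finite extension} of the noise is a metric dynamical system $(\bar\Omega,\bar{\mathcal F},\bar P,\bar\theta)$ with a finite-to-one measure preserving map $\bar\om\mapsto\om$ that carries $\bar\theta$ to $\theta$.
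\end{defi}

The cocycle $\gamma$ is also a cocycle over any finite extension.

\begin{defi}
A \emph{cone field} on a compact set $X\subset M$ is a compact set $\Sigma\subset M\times\R^d$ with projection $X$, whose sections $\{p:(z,p)\in\Sigma\}$ are convex. The pair $(z,p)$ stands for the tangent ray at $z$ spanned by $(1,p)$. A \emph{leaf} is a Lipschitz function $\varphi:\R\to\R^d$ with $(s,\varphi(s),\varphi'(s))\in\Sigma$ for almost every $s$.

A random cone field is \emph{invariant} if $D\gamma^\om(t)$ maps the rays of $\Sigma^\om$ onto those of $\Sigma^{\theta_t\om}$ for all $t$. It is \emph{forward invariant} if it maps them into those of $\Sigma^{\theta_t\om}$ for $t\ge0$.
\end{defi}

A continuous line field transverse to the fibres is a special case; its leaves are $C^1$.

Let $\Sigma$ be invariant and let $\cP^\om$ be the set of leaves of $\Sigma^\om$. We use the following elementary facts.
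\begin{itemize}
\item $\cP^\om$ is compact for locally uniform convergence. This follows from the Arzel\`a--Ascoli theorem and the closure theorem for differential inclusions with compact graph and convex values \cite{AC}.
\item $\cP^\om$ is invariant under the shift $\sigma\varphi=\varphi(\cdot+1)$, and leaves can be spliced where they agree. In particular, if $\varphi(s)=\varphi(s+j)$ with $j\in\N$, the periodic extension of $\varphi|_{[s,s+j]}$ is a closed leaf.
\item For a leaf $\varphi$, the function $s\mapsto h_t^\om(s,\varphi(s))$ is Lipschitz, with derivative bounded below by a positive constant. Hence $\gamma^\om(t)$ maps the graph of $\varphi$ onto the graph of a leaf $\gamma^\om(t)_*\varphi$, preserving the order of points. This defines a bijection $\cP^\om\to\cP^{\theta_t\om}$, and
\begin{equation}\label{commute}
\gamma^\om(t)_*\,\sigma=\sigma\,\gamma^\om(t)_* .
\end{equation}
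So closedness, simplicity and winding numbers are preserved.
\end{itemize}
The relation ``$\varphi$ is a leaf of $\Sigma$'' is Borel with compact sections, so $\cP^\om$ is a random compact set \cite[Theorem 28.8]{Ke}. Countable families of curves given by Borel conditions can be enumerated measurably, by the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}. We use these two facts without further comment.

For $(z,p)\in\Sigma^\om$ let $p_t$ be the slope of the image ray at time $t$. The \emph{normal derivative} is the $d\times d$ matrix
\[
N^\om_t(z,p)=D_yg^\om_t(z)-p_t\,D_yh^\om_t(z).
\]
It is the map induced by $D\gamma^\om(t)$ on the quotient by the line $\R(1,p)$, identified with $\R^d$ through $(\xi,\eta)\mapsto\eta-p\xi$. Hence it is a linear cocycle. For an equation $\dot s=a(\theta_t\om,s,y)$, $\dot y=b(\theta_t\om,s,y)$, the variational equation gives
\begin{equation}\label{rate}
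\dot N_t=(D_yb-p_t\,D_ya)\,N_t .
\end{equation}

In the first two examples $d=1$, the noise is trivial, and the vector field is cut off for $|y|\ge2$.

\begin{exa}[Closed leaves may touch]\label{touch}
Let $w(s)=\sin^2\pi s$ and
\[
\dot s=-\sin2\pi s,\qquad \dot y=-4\pi y\cos^2\pi s+y\,(w(s)^2-y^2).
\]
The curves $y=\pm w(s)$ are invariant and are tangent at $s=0$. Their tangent lines form an invariant cone field. On them the coefficient in \eqref{rate} is $-4\pi\cos^2\pi s-2w(s)^2<0$.
\end{exa}

\begin{exa}[Leaves may spiral]\label{spiral}
Let $\chi\ge0$ be smooth and supported in $|s|,|y|<1/4$, with $\chi(0,0)=1$. Consider
\[
\dot s=y,\qquad \dot y=y(1-y^2)-\chi(s,y)(y-\tanh s)\qquad(|s|\le\tfrac12).
\]
The compact set $X=\{y=\pm1\}\cup L(\tanh)$ is invariant, and so is the line field $p=1-y^2$ on it. The coefficient in \eqref{rate} is $-2y^2-\chi$, which is negative on $X$. The leaf $\tanh$ spirals from a circle of angular velocity $-1$ to a circle of angular velocity $1$.
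\end{exa}

\begin{exa}[Resonance]\label{res}
Suppose that the flow $\theta$ is ergodic but the map $\theta_{t_1}$ is not. On an invariant set of full measure there is then a measurable $S^1$-valued function $\zeta$ with $\zeta(\theta_t\om)=\zeta(\om)+kt/t_1$ for some $k\in\N$. To obtain it, take a non-trivial $\theta_{t_1}$-invariant event $E$ and the argument of a non-zero Fourier coefficient, of index $k\ge1$, of $t\mapsto1_E(\theta_t\om)$. For $\dot s=1/t_1$, $\dot y=-\sin2\pi y$, put
\[
X^\om=\{(s,0):ks-\zeta(\om)\in[0,\tfrac12]\}\cup\{(s,1):ks-\zeta(\om)\in[\tfrac12,1]\}.
\]
This set is invariant, projects onto $S^1$, and satisfies (i) and (iii). It consists of $2k$ disjoint arcs and contains no closed curve. In particular, a rigid rotation need not be random minimal in the sense of \cite{JK,U}.
\end{exa}

\begin{exa}[The noise may have to be extended]\label{mono}
Let $\Omega$ be the space of continuous paths in $\R/2\pi\Z$, with the shift and the law of stationary Brownian motion. Let $W$ be a real lift of $\om$. Let $F_t$ be the flow of $\dot u_1=\sin\pi u_1$, $\dot u_2=-u_2$ on $\R^2=\mathbb C$, and set
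\[
\gamma^\om(t)(s,y)=\big(s+t,\;e^{iW(t)/2}F_t(e^{-iW(0)/2}y)\big),\qquad X^\om=S^1\times\{\pm e^{iW(0)/2}\}.
\]
Since $F_t$ is odd, this does not depend on the lift. Since $\pm1$ are sinks of $F_t$, hypotheses (i)--(iii) hold.

Suppose that $X$ contains a random periodic curve, or a random periodic solution of constant period, over $\Omega$. Its $y$-coordinate is a random variable $y(\om)$ such that, for some $t^*>0$,
\[
y(\theta_{t^*}\om)e^{-iW(t^*)/2}=y(\om)e^{-iW(0)/2}\in\{1,-1\}.
\]
The right side is a function of the path $W\bmod4\pi$. It is invariant under the shift by $t^*$ and changes sign under $W\mapsto W+2\pi$. This is impossible, because stationary Brownian motion on $\R/4\pi\Z$ is mixing.
\end{exa}

\section{The existence of random periodic curves and solutions}

Let $X$ be an invariant random compact set. We impose three conditions.

\medskip
\noindent{\bf Condition (A)} {\it There is an invariant cone field $\Sigma^\om$ on $X^\om$ with at least one leaf, and $v(\om)=\max\{|p|:(z,p)\in\Sigma^\om\}$ satisfies $\log^+v\in L^1(P)$.}

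\medskip
\noindent{\bf Condition (B)} {\it There are $T>0$ and $\eps_0>0$ such that $\log K\in L^1(P)$, where}
\[
K(\om)=\max\big\{1,\ \|D\gamma^\om(T)(z)\|:\dist(z,X^\om)\le\eps_0\big\}.
\]

\noindent{\bf Condition (C)} {\it Almost surely, $\displaystyle\lim_{n\to\infty}\frac1n\log\max_{\Sigma^\om}\|N^\om_{nT}\|<0$.}

\medskip
The limit exists by Kingman's theorem. If $\theta_T$ is ergodic, the random semiuniform ergodic theorem \cite{Cao,JK} shows that (C) means that the top exponent of $N$ is negative for every invariant measure of the time-$T$ map on $\Sigma$ with marginal $P$. We shall only use (C) as stated.

Let $Z^\om\subset X^\om$ be the union of the traces of all leaves, and $A^\om$ the union of the traces of the closed leaves. The counterpart of hypothesis (ii) is $X=Z$, which we do not need to assume.

\begin{thm}\label{main}
Under Conditions (A), (B), (C), the following hold on a $\theta$-invariant set of full measure.
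\begin{itemize}
\item[(a)] There are finitely many simple closed leaves, and at least one. Their distinct traces $L^\om_1,\dots,L^\om_r$ have union $A^\om$, and any two meet in at most finitely many points and arcs. The map $\gamma^\om(t)$ carries this family onto the family at $\theta_t\om$ and preserves winding numbers.
\item[(b)] $Z^\om$ is the union of finitely many traces. Every leaf $\varphi$ satisfies $\dist((s,\varphi(s)),A^\om)\to0$ as $|s|\to\infty$.
\item[(c)] Suppose that, for every $\om$, distinct leaves have disjoint graphs and $h^\om_t(z)-h^\om_t(z')=o(t)$ as $t\to\infty$ for all $z,z'\in A^\om$. Then $Z^\om$ is the disjoint union of $L^\om_1,\dots,L^\om_r$.
\item[(d)] Over a finite extension of the noise, the $L_i$ can be labelled so that each is a random periodic curve. If orbits keep turning, in the sense that $\inf_{t<0}h^\om_t(z)=-\infty$ for all $\om$ and $z\in A^\om$, then each of these curves carries a random periodic solution.
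\end{itemize}
\end{thm}

Examples \ref{touch} and \ref{spiral} show that neither assumption in (c) can be omitted. We prepare the proof with five lemmas, in which (A), (B), (C) are assumed. For $z=(s,y)\in\R^{1+d}$ and a leaf $\varphi$, put
\[
\delta(z,\varphi)=|y-\varphi(s)|.
\]

\begin{lem}\label{contr}
Up to a null set, $\Omega$ is a countable union of events $\Omega'$ of the following kind. For some $m\in\N$, the event $\Omega'$ is invariant under $\vartheta=\theta_{mT}$, and it carries random variables $\kappa>0$ and $0<\rho\le\eps_0$ with the two properties below, where $f^\om=\gamma^\om(mT)$ and $\kappa_n(\om)=\prod_{j=0}^{n-1}\kappa(\vartheta^j\om)$.
\begin{itemize}
\item[(a)] $\kappa(\om)\rho(\om)\le\rho(\vartheta\om)$, and both $\kappa_n(\om)$ and $\kappa_n(\vartheta^{-n}\om)$ tend to zero exponentially.
\item[(b)] If $\varphi\in\cP^\om$ and $\delta(z,\varphi)\le\rho(\om)$, then $\delta(f^\om z,f^\om_*\varphi)\le\kappa(\om)\,\delta(z,\varphi)$.
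\end{itemize}
\end{lem}

\begin{proof}
Fix $m$, write $f^\om=(h,g)$, and let $K_m=\prod_{j=0}^{m-1}K\circ\theta_{jT}$. Induction on the number of steps, with the mean value inequality, gives $\|Df^\om\|\le K_m(\om)$ within distance $\eps_0/K_m(\om)$ of $X^\om$. For $0<\eps\le\eps_0$, let $\kappa^{m,\eps}(\om)$ be the larger of $e^{-m}$ and the maximum of $\|D_yg(z)-p\,D_yh(z)\|$ over all $z,w,p$ with
\[
\dist(z,X^\om)\le\eps/K_m(\om),\qquad(w,p)\in\Sigma^{\vartheta\om},\qquad|w-f^\om z|\le(2+v(\vartheta\om))\,\eps .
\]

We first prove (b) with this constant at scale $\eps/K_m(\om)$. Let $|u|\le\eps/K_m(\om)$ and $z_\xi=(s,\varphi(s)+\xi u)$ for $0\le\xi\le1$. Put $\phi=f^\om_*\varphi$, $s_1=h(z_0)$ and
\[
\Delta=h(z_1)-h(z_0)=\int_0^1D_yh(z_\xi)u\,d\xi,\qquad\text{so that }|\Delta|\le\eps .
\]
Since $g(z_0)=\phi(s_1)$, we have
\[
g(z_1)-\phi(h(z_1))=\int_0^1\!\!\int_0^1\big(D_yg(z_\xi)-\phi'(s_1+\eta\Delta)\,D_yh(z_\xi)\big)u\;d\xi\,d\eta .
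\]
If $\Delta=0$, read $\phi'$ here as any slope of $\Sigma^{\vartheta\om}$ at $f^\om z_0$. The point of the graph of $\phi$ above $s_1+\eta\Delta$ is within $(1+v(\vartheta\om))\eps$ of $f^\om z_0$, which is within $\eps$ of $f^\om z_\xi$. Therefore $\delta(f^\om z_1,\phi)\le\kappa^{m,\eps}(\om)|u|$.

Next we choose $m$ and $\eps$. The function $\log\kappa^{m,\eps}$ lies between $-m$ and $\log((1+v\circ\vartheta)K_m)$, so it is integrable. By compactness it decreases, as $\eps\downarrow0$, to
\[
\Phi_m(\om)=\max\Big\{-m,\ \log\max_{\Sigma^\om}\|N^\om_{mT}\|\Big\}.
\]
This sequence is subadditive over $\theta_T$. By Kingman's theorem and (C), $\Phi_m/m$ converges in $L^1$ to a $\theta_T$-invariant function $\Phi<0$. If $\mathcal I_m$ is the invariant $\sigma$-algebra of $\theta_{mT}$, then $E(\Phi_m/m\mid\mathcal I_m)\to\Phi$ in $L^1$ as well. By monotone convergence, the events
\[
\Omega'=\{E(\log\kappa^{m,\eps}\mid\mathcal I_m)<0\},\qquad m\in\N,\quad\eps\in\{\eps_0,\eps_0/2,\eps_0/3,\dots\},
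\]
cover almost all of $\Omega$. On such an event set $\kappa=\kappa^{m,\eps}$ and
\[
\rho(\om)=\inf_{n\ge0}\frac{\eps}{K_m(\vartheta^n\om)\,\kappa_n(\om)} .
\]
Outside an invariant null set, Birkhoff's theorem gives the exponential decay in (a) and shows that $K_m(\vartheta^n\om)$ grows subexponentially. Thus $\rho>0$. The term $n=0$ gives $\rho\le\eps/K_m$, and the terms $n\ge1$ give $\kappa\rho\le\rho\circ\vartheta$.
\end{proof}

It suffices to prove the next four lemmas on each $\Omega'$, so we fix one. Write $\om_{-n}=\vartheta^{-n}\om$. Iterating Lemma \ref{contr} gives the pullback estimate: for $\varphi\in\cP^{\om_{-n}}$ and $f^n=\gamma^{\om_{-n}}(nmT)$,
\begin{equation}\label{pull}
\delta(z,\varphi)\le\rho(\om_{-n})\quad\Longrightarrow\quad
\delta(f^nz,f^n_*\varphi)\le\beta_n(\om):=\eps_0\kappa_n(\om_{-n}),
\end{equation}
and $\beta_n(\om)\to0$. By Poincar\'e recurrence, for almost every $\om$ there are $c\ge1$ and infinitely many $n$ such that
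\[
\rho(\om_{-n})\ge1/c,\qquad v(\om_{-n})\le c,\qquad X^{\om_{-n}}\subset\{|y|\le c\}.
\]
We call these $n$ \emph{good}.

\begin{lem}\label{cover}
Almost surely, every family of leaves has finitely many members such that the closures of their traces cover the traces of the whole family.
\end{lem}

\begin{proof}
Cut $[0,1)\times\{|y|\le c\}$ into $q$ cells of diameter at most $1/(c(1+c))$. If no $q$ members suffice, we can successively choose members $\varphi_0,\dots,\varphi_q$ and points $z_j\in L(\varphi_j)$ with
\begin{equation}\label{greedy}
z_j\notin\overline{L(\varphi_i)}\qquad(i<j).
\end{equation}
Pull these points and leaves back to $\om_{-n}$, with $n$ good. Translate each point, together with its leaf, so that its abscissa is in $[0,1)$. Two of the points, with indices $i<j$, lie in the same cell. Leaves are $c$-Lipschitz at this time, so the $\delta$-distance from the $j$th point to the $i$th leaf is at most $1/c$. By \eqref{pull}, $\dist(z_j,L(\varphi_i))\le\beta_n$. One pair $i<j$ occurs for infinitely many $n$, which contradicts \eqref{greedy}.
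\end{proof}

\begin{lem}\label{closed}
Almost surely there are only finitely many simple closed leaves. Their traces cover $A^\om$, and two distinct such traces meet in at most finitely many points and arcs.
\end{lem}

\begin{proof}
Fix $\tau\in\N$. The $\tau$-periodic $c$-Lipschitz functions bounded by $c$ can be covered by finitely many sets, say $q_\tau$, of diameter at most $1/c$ in the supremum norm. Take $q_\tau+1$ leaves of period $\tau$ and pull them back to a good time $n$. By \eqref{commute} they still have period $\tau$, so two of them lie in the same set. Applying \eqref{pull} at every point of one graph shows that the two original leaves are uniformly $\beta_n$-close. Letting $n\to\infty$, we find that two of the original leaves coincide. So there are at most $q_\tau$ leaves of period $\tau$.

Traces of closed leaves are compact, so by Lemma \ref{cover} finitely many of them cover $A^\om$. Hence $A^\om$ meets the fibre $s=0$ in a finite set. The cardinality of this set bounds the winding number of any simple closed leaf, so there are finitely many such leaves.

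If a closed leaf of winding number $\tau$ is not simple, then $\varphi(s)=\varphi(s+j)$ for some $s$ and some integer $0<j<\tau$. Its restrictions to $[s,s+j]$ and $[s+j,s+\tau]$ extend to closed leaves of smaller winding number, whose traces cover $L(\varphi)$. By induction, the traces of the simple closed leaves cover $A^\om$.

Finally, let $\varphi$ and $\phi$ be leaves of common period $\tau$ that agree somewhere. Replacing $\varphi$ by $\phi$ on one component of $\{\varphi\ne\phi\}$ and on its translates by $\tau\Z$ gives a leaf of period $\tau$. Components that are distinct modulo $\tau$ give distinct leaves, so there are finitely many of them. Applying this to $\varphi$ and the finitely many shifts of $\phi$ proves the last assertion.
\end{proof}

The next lemma produces the closed leaves. A \emph{limit point} of a leaf $\varphi$ is a limit in $M$ of points $(s_i,\varphi(s_i))$ with $|s_i|\to\infty$.

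\begin{lem}\label{closing}
Almost surely, every limit point of every leaf belongs to $A^\om$.
\end{lem}

\begin{proof}
For $j\in\N$ consider the random compact subset of $M$, possibly empty,
\[
R_j^\om=\{(s,\phi(s)):\ \phi\in\cP^\om,\ |\phi(s+j)-\phi(s)|\le\rho(\om)/2\}.
\]
Let $z=(s,y)$ be a limit point of a leaf $\varphi$. Since $\varphi$ is Lipschitz, we may take the $s_i$ in $s+\Z$, and then $\varphi(s_i)\to y$. Comparing two late terms of this sequence shows that $z$ is in the closure of $\bigcup_jR_j^\om$.

Put $\eta=\rho/(2(1+v))$. Let $k(\om)$ be the least $k$ such that every point of $\bigcup_jR^\om_j$ is at distance at most $\eta(\om)$ from $R_1^\om\cup\dots\cup R_k^\om$. This is a random variable, and it is finite because $X^\om$ is totally bounded. For the limit point $z$ there are therefore $j\le k(\om)$, a leaf $\phi$ and $s'\in\R$ with
\[
|z-(s',\phi(s'))|\le\eta(\om),\qquad|\phi(s'+j)-\phi(s')|\le\rho(\om)/2 .
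\]
Since $\phi$ is $v(\om)$-Lipschitz, it follows that
\begin{equation}\label{two}
\delta(z,\phi)\le\rho(\om),\qquad\delta(z,\sigma^j\phi)\le\rho(\om).
\end{equation}

By recurrence, almost surely $k(\om_{-n})=k(\om)$ for infinitely many $n$. The pullback of $z$ to $\om_{-n}$ is again a limit point of a leaf. Apply \eqref{two} there and push forward, using \eqref{pull} and \eqref{commute}. We obtain $\phi_n\in\cP^\om$ and $1\le j_n\le k(\om)$ with
\[
|y-\phi_n(s)|\le\beta_n,\qquad|y-\phi_n(s+j_n)|\le\beta_n .
\]
Along a subsequence, $j_n=j$ is constant and $\phi_n$ converges to a leaf $\phi$. Then $\phi(s)=y=\phi(s+j)$. The periodic extension of $\phi|_{[s,s+j]}$ is a closed leaf through $z$.
\end{proof}

Lemmas \ref{cover}--\ref{closing} show that $Z^\om$ is a finite union of traces. To exclude spirals we use a theorem of Kesten \cite{K}: if $S_k$ are the partial sums of a real stationary sequence, then $\liminf S_k/k>0$ almost everywhere on the event $\{S_k\to+\infty\}$. No integrability is needed for this.

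\begin{lem}\label{rot}
Suppose that, for every $\om$, distinct leaves have disjoint graphs. For almost every $\om$ that has a non-closed leaf, there are $z,z'\in A^\om$ with
\[
\limsup_{t\to\infty}\frac{h_t^\om(z)-h_t^\om(z')}{t}>0 .
\]
\end{lem}

\begin{proof}
Under this assumption there are finitely many leaves up to shifts. The closed ones are simple, finite in number, and at positive distance from each other. For a non-closed leaf $\varphi$, let $D_\varphi(s)$ be the minimum of $|\varphi(s)-\alpha(s)|$ over closed leaves $\alpha$. It is positive everywhere and, by Lemma \ref{closing}, tends to zero at infinity. Hence there are closed leaves $\alpha^\pm$ with $\varphi(s)-\alpha^\pm(s)\to0$ as $s\to\pm\infty$.

For $\eta>0$, let $w_\eta(\om)$ be the minimum over non-closed leaves $\varphi$ of the diameter of $\{D_\varphi>\eta\}$. The empty set has diameter $0$, and $w_\eta=\infty$ if all leaves are closed. Then $w_\eta\uparrow\infty$ as $\eta\downarrow0$. By Egorov's theorem the convergence is uniform on events $G\subset\Omega'$ with $P(\Omega'\setminus G)$ arbitrarily small. Fix such a $G$. For $\om\in G$ let $n_1<n_2<\cdots$ be the times at which $\vartheta^n\om\in G$.

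Let $\varphi\in\cP^\om$ be non-closed. Choose $s^-<s^+$ with $|\varphi-\alpha^+|\le\rho(\om)$ on $[s^+,\infty)$ and $|\varphi-\alpha^-|\le\rho(\om)$ on $(-\infty,s^-]$. Let $s_n^\pm$ be the abscissa of the $n$th image of $(s^\pm,\alpha^\pm(s^\pm))$, and let $\varphi_n$ be the $n$th image of $\varphi$. Apply Lemma \ref{contr} to the leaf $\varphi$ and the points of $\alpha^\pm$ above these half-lines. It gives $D_{\varphi_n}(s)\le\eps_0\kappa_n(\om)$ whenever $s\ge s_n^+$ or $s\le s_n^-$. Thus
\[
\max\{0,\,s_n^+-s_n^-\}\ge w_{\eps_0\kappa_n(\om)}(\vartheta^n\om),
\]
and consequently
\begin{equation}\label{diverge}
s^+_{n_k}-s^-_{n_k}\to+\infty .
\end{equation}

We now upgrade this to linear growth. Consider the map $(\om,z,z')\mapsto(\vartheta\om,f^\om z,f^\om z')$ with $z,z'\in A^\om$. It permutes the products $L_i\times L_j$, which are open and closed in $A\times A$. The random probability measures that give these products equal mass form a non-empty invariant convex set, compact in the narrow topology \cite{Cr}. By the Markov--Kakutani theorem one of them, $\mu$, is invariant.

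Let $\Delta_n(\om,z,z')$ be the angular displacement of $z$ in $n$ steps minus that of $z'$. This is a Birkhoff sum. Under $\mu$ conditioned on $\om\in G$, the $\Delta_{n_k}$ are therefore the partial sums of a stationary sequence. On a closed leaf of winding number $\tau$ the dynamics is increasing and commutes with translation by $\tau$, so any two displacements differ by at most $\tau$. Hence the oscillation of $\Delta_n$ on each $L_i\times L_j$ is bounded uniformly in $n$.

By \eqref{diverge}, $\Delta_{n_k}\to+\infty$ on all of $L(\alpha^+)\times L(\alpha^-)$, a set of positive $\mu_\om$-measure. For almost every $\om$ under consideration, Kesten's theorem gives a pair in this set with $\liminf\Delta_{n_k}/k>0$. Since $n_k/k$ has a finite limit almost surely on $G$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (A) there is a leaf. It has a limit point, so $A^\om\ne\emptyset$ by Lemma \ref{closing}. Lemma \ref{closed} and \eqref{commute} now give (a). Lemma \ref{closing} gives the convergence in (b) and the inclusion $\overline{L(\varphi)}\subset L(\varphi)\cup A^\om$. With Lemma \ref{cover} this proves (b). Lemma \ref{rot} proves (c).

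So far these conclusions hold on an event $\Omega_0$ of full measure. They are transported by every $\gamma^\om(t)$. Hence they hold on
\begin{equation}\label{om1}
\Omega_1=\{\om:\theta_t\om\in\Omega_0\text{ for Lebesgue almost every }t\},
\end{equation}
which is measurable, invariant and of full measure.

For (d), let $\bar\Omega$ consist of all $\bar\om=(\om,\varphi_1,\dots,\varphi_r)$, where $\om\in\Omega_1$ and the $\varphi_i$ are simple closed leaves whose traces are the $r$ curves of (a), in any order. Put
\[
\bar\theta_t\bar\om=(\theta_t\om,\gamma^\om(t)_*\varphi_1,\dots,\gamma^\om(t)_*\varphi_r).
\]
Let $\bar P$ have marginal $P$ and be uniform on the finite fibres. It is invariant because $\bar\theta_t$ maps fibres bijectively. Write $\varphi_i^{\bar\om}$ for the $i$th leaf of $\bar\om$. Then $L(\varphi_i^{\bar\om})$ is a random periodic curve, and $r$ and the winding numbers $\tau_i$ are constant along orbits.

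Fix $i$ and let $x(\bar\om)=(0,\varphi_i^{\bar\om}(0))$. If orbits keep turning, there is a first $t^*=t^*(\bar\om)>0$ with $h^\om_{-t^*}(x(\bar\om))=-\tau_i$. The point $\gamma^\om(-t^*)x(\bar\om)$ lies on the graph of a $\tau_i$-periodic leaf, namely the $i$th leaf of $\bar\theta_{-t^*}\bar\om$. It therefore equals $x(\bar\theta_{-t^*}\bar\om)$ in $M$. Following the criterion in \cite{SZ}, define
\begin{equation}\label{psi}
\psi^{\bar\om}(t)=\gamma^{\theta_{-t}\om}(t)\,x(\bar\theta_{-t}\bar\om)\in L(\varphi_i^{\bar\om}).
\end{equation}
The first identity in \eqref{eq:rps} is the cocycle property. We have just shown that $\psi^{\bar\om}(t^*(\bar\om))=\psi^{\bar\om}(0)$. Writing this at $\bar\theta_{-t}\bar\om$ and applying $\gamma^{\theta_{-t}\om}(t)$ gives the second identity.
\end{proof}

In applications the invariant set need not be known in advance.

\begin{cor}
Suppose that Conditions (A), (B), (C) hold for a set and a cone field $\Sigma$ that are only forward invariant. Let $\Sigma_\infty^\om$ be the intersection over $t\ge0$ of the images of $\Sigma^{\theta_{-t}\om}$ at $\om$. Then Theorem \ref{main} applies to $\Sigma_\infty$.
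\end{cor}

\begin{proof}
The images decrease with $t$. They are cone fields, since linear maps preserve convex cones. Their sets of leaves are non-empty, compact and decreasing, so $\Sigma_\infty^\om$ has a leaf. The action on rays is injective, so $\Sigma_\infty$ is invariant. The bounds in (A), (B), (C) pass to subsets.
\end{proof}

For instance, take the equation preceding \eqref{rate}, with ergodic noise and $C^1$ coefficients whose Lipschitz constant is integrable. Suppose that a compact set $U\subset M$ contains the graph of an $\ell$-Lipschitz function on $\R$, and that $U\times\{|p|\le\ell\}$ is forward invariant. By \eqref{rate} and Birkhoff's theorem, the inequality
\[
E\max_{z\in U,\ |p|\le\ell,\ |u|=1}\big\langle u,\,(D_yb(\om,z)-p\,D_ya(\om,z))\,u\big\rangle<0
\]
implies (C). It therefore yields random periodic curves in $U$, over a finite extension of the noise.

\section{The case of a fixed return time}

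Now let $X$ be any invariant random compact set, with fibres $X_s^\om=\{y:(s,y)\in X^\om\}$. We assume no cone field, and we do not assume that $X^\om$ projects onto $S^1$.

\medskip
\noindent{\bf Condition (R)} {\it There is $t_1>0$ with $h^\om_{t_1}(s,y)=s+1$ for all $\om,s,y$.}

\medskip
\noindent{\bf Condition (C$'$)} {\it The time $T$ in (B) is a multiple of $t_1$, and almost surely}
\[
\lim_{n\to\infty}\frac1n\log\max_{X^\om}\|D_yg^\om_{nT}\|<0 .
\]

We use (R) only on $X$ and, for the time-$T$ map, on the neighbourhood in (B).

\begin{thm}\label{fixed}
Assume Conditions (R), (B), (C$'$), and one of the following:
\begin{itemize}
\item[(1)] $\theta_{t_1}$ is ergodic;
\item[(2)] almost surely, every point of $X^\om$ lies on an arc in $X^\om$ and is not an endpoint of that arc.
\end{itemize}
Then $X^\om$ is almost surely the disjoint union of the traces of finitely many simple closed $C^1$ functions $\varphi_1,\dots,\varphi_r$, with winding numbers $\tau_1,\dots,\tau_r$. Over a finite extension of the noise these are random periodic curves, $r$ and the $\tau_i$ are constant along orbits, and the $i$th curve carries a random periodic solution of period $\tau_it_1$. This is the least $t>0$ for which, almost surely,
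\begin{equation}\label{period}
\gamma^\om(t)\big(s,\varphi_i^{\bar\om}(s)\big)=\big(s,\varphi_i^{\bar\theta_t\bar\om}(s)\big)\quad\text{in }M,\text{ for all }s .
\end{equation}
If moreover (iii) holds and the fibres have diameter at most $b^*$, then
\begin{equation}\label{count}
\tau_1+\dots+\tau_r\le(1+b^*/\eps_1)^d .
\end{equation}
\end{thm}

This contains the theorem of \cite{ZZ}. Indeed (i) gives (R) and (ii) gives (2). By (ii), the neighbourhood in (iii) contains a Euclidean neighbourhood of fixed radius, so (iii) gives (B) and (C$'$).

Assumption (2) is also necessary for the conclusion. By Example \ref{res}, it can fail for every ergodic noise that violates (1). The exponent in \eqref{count} is optimal: for $\dot s=1$, $\dot y_j=-\sin2\pi y_j$, the set $S^1\times\{1,\dots,k\}^d$ consists of $k^d$ curves, with $\eps_1=1/8$ and $b^*=k\sqrt d$.

For the proof, repeat the construction of Lemma \ref{contr} with $\|D_yg\|$ in place of $\|D_yg-p\,D_yh\|$; no slopes are involved now. On each $\Omega'$ we have $f^\om(s,y)=(s,g^\om(s,y))$ in $M$, and Lemma \ref{contr}(a) holds. Moreover,
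\begin{equation}\label{fib}
\|D_yg^\om(s,y')\|\le\kappa(\om),\quad|\partial_sg^\om(s,y')|\le K_m(\om)\qquad\text{if }y\in X_s^\om,\ |y'-y|\le\rho(\om).
\end{equation}
We keep the notation $\om_{-n}$ and $\beta_n$. The first lemma adapts the separation argument of \cite{JK}.

\begin{lem}\label{sep}
Almost surely, for all $s$, distinct points of $X_s^\om$ are at distance at least $\rho(\om)$. The sets $\{s:\#X_s^\om\ge j\}$ agree almost surely with random closed sets.
\end{lem}

\begin{proof}
Let $E_j^\om$ be the random closed set of those $s\in S^1$ for which $X_s^\om$ contains $j$ points at mutual distances at least $\rho(\om)$. By \eqref{fib}, two points of a fibre that are closer than $\rho(\om)$ have images closer than $\rho(\vartheta\om)$. Thus $E_j^{\vartheta\om}\subset E_j^\om$. For each rational open arc $I$, the events $\{E_j^\om\cap I=\emptyset\}$ and $\{E_j^{\vartheta\om}\cap I=\emptyset\}$ are nested and have the same probability. Hence $E_j^{\vartheta\om}=E_j^\om$ almost surely.

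Take $j$ distinct points of $X_s^\om$. Once $\beta_n$ is smaller than their mutual distances, their pullbacks are at least $\rho(\om_{-n})$ apart. So $s\in E_j^{\om_{-n}}=E_j^\om$. This proves $E_j^\om=\{s:\#X_s^\om\ge j\}$. These sets are empty for large $j$, so the fibres are finite. Taking $j=\#X_s^\om$ gives the separation.
\end{proof}

\begin{lem}\label{covering}
Under (1) or (2), the projection $X^\om\to S^1$ is almost surely a finite covering.
\end{lem}

\begin{proof}
Let $B^\om$ be the set of points of $X^\om$ at which the property in (2) fails. It is defined topologically, so $\gamma^\om(t)B^\om=B^{\theta_t\om}$ for every real $t$.

Fix $s_0$ and write $X^\om_{s_0}=\{y_1,\dots,y_n\}$. Over a small closed interval around $s_0$, every fibre lies in the union of the balls of radius $\rho/3$ about the $y_i$. By Lemma \ref{sep} it has at most one point in each ball. So this part of $X^\om$ is a disjoint union of graphs of continuous functions on closed sets $I_1,\dots,I_n$ containing $s_0$. A continuous injective real function on an interval is monotone. Hence $(s_0,y_i)\notin B^\om$ if and only if $I_i$ is a neighbourhood of $s_0$. It therefore suffices to show that $B^\om$ is empty, and this is assumption (2).

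Assume (1). The same local description shows that the projection of $B^\om$ is the set where $s\mapsto\#X_s^\om$ is not locally constant. This set is
\[
C^\om=\bigcup_j\partial\{s:\#X_s^\om\ge j\}.
\]
It is a finite union of boundaries of closed sets, so it is closed and nowhere dense. By (R), the sets $\{s:\#X_s^\om\ge j\}$ are unchanged when $\om$ is replaced by $\theta_{t_1}\om$. By ergodicity, $C^\om$ almost surely equals a deterministic set $C$.

Suppose that $z\in B^\om$. For almost every $\om$, the angle of $\gamma^\om(t)z$ then lies in $C$ for all rational $t$, and by continuity for all $t$. But this angle goes round the whole circle in time $t_1$, while $C$ is nowhere dense. So $B^\om=\emptyset$.
\end{proof}

\begin{lem}\label{smooth}
Almost surely, every continuous $\varphi:\R\to\R^d$ with graph in $X^\om$ is $C^1$.
\end{lem}

\begin{proof}
Let $\eta(\om)$ be the least angular distance between two points of $X^\om$ whose $y$-coordinates are exactly $\rho(\om)/2$ apart, or $1/2$ if there are no such points. It is positive by Lemma \ref{sep} and compactness. By the intermediate value theorem, $|\varphi(s)-\varphi(s_0)|<\rho(\om)/2$ whenever $|s-s_0|<\eta(\om)$. By recurrence there is $\eta_0>0$ with $\eta(\om_{-n})\ge\eta_0$ for infinitely many $n$. We use only these $n$.

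Fix $s_0$ and let $I=(s_0-\eta_0,s_0+\eta_0)$. Let $\varphi_{-j}$ be the pullback of $\varphi$ to $\om_{-j}$. For $s\in I$ and $0\le j\le n$, start at $\om_{-n}$ from the point $(s,\varphi_{-n}(s_0))$ and let $z_{n,j}(s)$ be its image at $\om_{-j}$. By \eqref{fib},
\[
|z_{n,j}(s)-(s,\varphi_{-j}(s))|\le\min\{\rho(\om_{-j}),\,\beta_{n-j}(\om_{-j})\}.
\]
In particular $z_{n,0}(s)=(s,\phi_n(s))$, where $\phi_n$ is $C^1$ and $\phi_n\to\varphi$ uniformly on $I$. By the chain rule,
\[
\phi_n'=\sum_{j=1}^nD_yg^{\om_{-1}}(z_{n,1})\cdots D_yg^{\om_{-j+1}}(z_{n,j-1})\;\partial_sg^{\om_{-j}}(z_{n,j}).
\]
For fixed $j$, the $j$th term converges uniformly on $I$ as $n\to\infty$. It is bounded by $\kappa_{j-1}(\om_{-j+1})K_m(\om_{-j})$. This bound is summable, because the first factor decays exponentially and the second grows subexponentially. So $\phi_n'$ converges uniformly, and $\varphi$ is $C^1$ on $I$.
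\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Lemmas \ref{covering} and \ref{smooth} give the first assertion on an event $\Omega_0$ of full measure. Define $\Omega_1$ by \eqref{om1}. For $\om\in\Omega_1$, the set $X^\om$ is the image of such a union of curves under the cocycle.

Let $\bar\om$ consist of $\om\in\Omega_1$, an ordering of the components of $X^\om$, and for each $i$ one component $\Gamma_i$ of the lift of the $i$th curve. As in Theorem \ref{main}(d), the cocycle and the uniform measures on the fibres make this a finite extension, on which $r$ and the $\tau_i$ are invariant. For almost every $\bar\om$, the line $\Gamma_i$ is the graph of a function $\varphi_i^{\bar\om}$.

Orient $\Gamma_i$ from $s=-\infty$ to $s=+\infty$, and let $x(\bar\om)$ be its first point with abscissa $0$. This point is measurable, since it can be computed from $\varphi_i^{\bar\theta_t\bar\om}$ for almost every $t$. The lifted map $\gamma^\om(\tau_it_1)$ preserves these orientations and adds $\tau_i$ to the abscissa. Also, $\Gamma_i$ is invariant under translation by $\tau_i$. This proves \eqref{period} for $t=\tau_it_1$, and shows that $\gamma^\om(\tau_it_1)x(\bar\om)=x(\bar\theta_{\tau_it_1}\bar\om)$ in $M$. Hence \eqref{psi} defines a random periodic solution of period $\tau_it_1$.

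Suppose that \eqref{period} holds for some $t>0$. Let $s(u)$ be the abscissa at time $u$ of a trajectory starting on $\Gamma_i$. Since the curve is simple, $s(u+t)-s(u)\in\tau_i\Z$ for almost every $u$. By continuity this difference is a constant $j\tau_i$. Comparing with $s(u+t_1)=s(u)+1$ gives $t=j\tau_it_1$, so the period is least.

Finally, under (iii) the proof of Lemma \ref{sep} applies with $\kappa=\lambda$ and $\rho=\eps_1$. A fibre has $\tau_1+\dots+\tau_r$ points. The open balls of radius $\eps_1/2$ about them are disjoint, and their union has diameter at most $b^*+\eps_1$. The isodiametric inequality gives \eqref{count}.
\end{proof}

\end{document}
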